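\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,tikz-cd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathbb E}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\tr}{\operatorname{tr}}
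\newcommand{\md}{\operatorname{mod}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\iso}{\xrightarrow{\sim}}

\begin{document}
\title{Exact dg categories: the embedding theorem without connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary exact dg category $\A$, we describe the morphisms in its bounded derived category by a filtration. We deduce that Chen's embedding theorem, known for connective $\A$, holds as soon as $H^1(\A)=H^2(\A)=0$. Over a field, we find the weakest condition on $\tau_{\le0}\A$, $H^1(\A)$ and $H^2(\A)$ which guarantees it. Without any hypothesis the theorem is false: the bounded derived category may vanish. The enhancement cannot be dropped either. We construct a small extriangulated category which embeds in no triangulated category, and we answer in the negative a problem of Fang--Gorsky--Palu--Plamondon--Pressland on $0$-Auslander categories.
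\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Exact dg categories were introduced by Chen \cite{ChenI} as enhancements of the extriangulated categories of Nakaoka--Palu \cite{NP}. Let $\A$ be a small exact dg category and $(H^0(\A),\EE,\mathfrak s)$ its extriangulated category. By \cite[Theorem 3.1]{ChenII}, there is a universal exact morphism $F\colon\A\to\D^b_{\rm dg}(\A)$ to a pretriangulated dg category. Put $\D^b(\A)=H^0(\D^b_{\rm dg}(\A))$. We say that $\A$ has the \emph{embedding property} if, for all objects $X$ and $Y$, the morphism $F$ induces bijections
\[
H^j\A(X,Y)\iso\Hom_{\D^b(\A)}(X,\Sigma^jY)\quad(j\le0),\qquad
\EE(X,Y)\iso\Hom_{\D^b(\A)}(X,\Sigma Y).
\]
The image of $F$ is then extension-closed, and its connective cover is quasi-equivalent to $\tau_{\le0}\A$. Chen's embedding theorem says that $\A$ has this property if it is connective, i.e., if $H^i(\A)=0$ for all $i>0$.

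The $\infty$-categorical analogue is due to Klemenc \cite{Kle}, cf.~also \cite{NW,SW}. It gives no information in the non-connective case, since the dg nerve only sees $\tau_{\le0}\A$. The later work known to us keeps the connectivity hypothesis, cf.~\cite{ChenIII,MO,Plo}. In this paper, we determine how far it can be weakened.

Put $\E=\tau_{\le0}\A$. Let $\Gamma\to\mathrm{id}\to L$ be the localisation triangle on $\D(\E)$ associated with the totalizations of the conflations, so that $H^j(LY)(X)=\Hom_{\D^b(\E)}(X,\Sigma^jY)$. Let $\Phi$ be the derived tensor product with the bimodule $\A/\E$. Our first result needs no hypothesis on $\A$.

\begin{thmA}[Theorem~\ref{filtration}]
For each $Y\in\A$, there is a sequence $LY=U_0\to U_1\to\cdots$ in $\D(\E)$ such that
\[
\colim_n H^jU_n(X)\cong\Hom_{\D^b(\A)}(X,\Sigma^jY),\qquad
\Cone(U_{n-1}\to U_n)\cong L(\Sigma\Phi\Gamma)^{n-1}\Phi LY.
\]
\end{thmA}

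The construction is a version of the usual tower for a Bousfield localisation, cf.~\cite{Nee}. Filtrations of localisations by word length appear in \cite{Dri,BCL}, and Efimov \cite{Efi} uses a filtration by tensor powers to obtain coconnectivity estimates.

Let $M$ be an $H^0(\A)$-bimodule. An element $x\in M(X,Y)$ is \emph{killed by a deflation} if $xg=0$ for some deflation $g\colon X'\to X$. It is \emph{killed by an inflation} if $fx=0$ for some inflation $f\colon Y\to Y'$. Our second result is the main one.

\begin{thmB}[Theorems~\ref{sufficient} and~\ref{necessary}]
A small exact dg category $\A$ has the embedding property in each of the following cases.
\begin{itemize}
\item[(a)] $H^1(\A)=0$, and either no non-zero element of $H^2(\A)$ is killed by an inflation, or none is killed by a deflation.
\item[(b)] Either each element of each $H^i(\A)$, $i>0$, is killed by a deflation, or each is killed by an inflation.
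\end{itemize}
Conversely, let $\E$ be a connective exact dg category over a field and $M^1$, $M^2$ two $H^0(\E)$-bimodules. The embedding property holds for all $\A$ with $\tau_{\le0}\A=\E$, $H^1(\A)\cong M^1$ and $H^2(\A)\cong M^2$ if and only if $M^1$ and $M^2$ satisfy {\rm(a)} or $\E$ satisfies
\begin{itemize}
\item[(c)] either each object is the target of a deflation which is zero in $H^0(\E)$, or each object is the source of an inflation which is zero in $H^0(\E)$.
\end{itemize}
\end{thmB}

Note that (c) implies (b) for every $\A$ with connective cover $\E$. By (a), connectivity may be replaced by the condition $H^1(\A)=H^2(\A)=0$. Our third result shows that if either of these two conditions is omitted, then $H^0(F)$ need not even be faithful.

\begin{thmC}[Examples~\ref{kronecker} and~\ref{polygon}]
Let $k$ be a field.
\begin{itemize}
\item[1)] There is an exact dg category $\A$ with cohomology in degrees $0$ and $1$ such that $\tau_{\le0}\A$ is the abelian category $\md kA_2$ and $\D^b(\A)=0$.
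\item[2)] There is an exact dg category $\A$ with cohomology in degrees $0$ and $2$ such that $F$ sends a non-zero object to zero.
\end{itemize}
\end{thmC}

Thus, for a set $I$ of positive integers, the vanishing of $H^i(\A)$ for all $i\in I$ implies the embedding property precisely when $I$ contains $1$ and $2$.

The other hypothesis in \cite{ChenII} is the existence of an enhancement. Under this hypothesis, Chen shows that an extriangulated category is an extension-closed subcategory of a triangulated category. He also shows that if it is $0$-Auslander, then its quotient by the morphisms from injectives to projectives is a homotopy category of two-term complexes, cf.~\cite[Theorem D]{ChenII} and, for higher analogues, \cite{Sil,ZZZ}. Fang--Gorsky--Palu--Plamondon--Pressland ask in the introduction of \cite{FGPPP} whether the latter holds without an enhancement. Our last result shows that neither statement does.

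\begin{thmD}[Theorems~\ref{nonembeddable} and~\ref{auslander}]\leavevmode
\begin{itemize}
\item[1)] There is a small extriangulated category which admits no fully faithful extriangulated functor to a triangulated category.
\item[2)] There is a $0$-Auslander extriangulated category with three indecomposable objects, finite morphism sets and no non-zero morphism from an injective to a projective, which is not equivalent to $\HH^{[-1,0]}(\mathcal B)$ for any additive category $\mathcal B$.
\end{itemize}
\end{thmD}

The category in 1) is uncountable; we do not know whether there is a countable or a Hom-finite example. It is built from a classical surjective inverse system with zero limit, cf.~\cite{HS,Wat}. The category in 2) is inspired by the exotic triangulated category of free $\mathbb Z/4$-modules of Muro--Schwede--Strickland \cite{MSS}.

Section~\ref{sec:prelim} contains the estimates that we need for connective exact dg categories. Theorems A, B and C are proved in Section~\ref{sec:embedding}. The two parts of Theorem D are proved in Sections~\ref{sec:nonembeddable} and~\ref{sec:auslander}, which are independent of the rest.

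\section{Preliminaries}\label{sec:prelim}

We work over a commutative ring $k$. Dg categories are small, modules are right modules unless stated otherwise, and tensor products over dg categories are derived. An object and the module it represents are denoted by the same letter.

\subsection{Exact dg categories}
A conflation in $\A$ consists of closed morphisms $A\xrightarrow{f}B\xrightarrow{g}C$ of degree $0$ and a null-homotopy of $gf$. Its \emph{totalization} is the dg module $N=\Cone(\Cone(f)\to C)$. Let $\tr(\A)$ and $\N_\A$ be the triangulated subcategories of $\D(\A)$ generated by the representable modules and by the totalizations, respectively. Then $\D^b(\A)=\tr(\A)/\N_\A$, cf.~\cite[Lemma 3.4]{ChenII}.

The definition of an exact structure only involves the connective cover. Hence $\A$ and $\tau_{\le0}\A$ have the same exact structures and the same associated extriangulated categories, cf.~\cite[Remarks 4.5 and 4.25]{ChenI}. The opposite of an exact dg category is exact, and the embedding property is self-dual.

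For the rest of this section, let $\E=\tau_{\le0}\E$ be a connective exact dg category. Put $\C=H^0(\E)$ and $\N=\N_\E$. We view $\C$-modules as dg $\E$-modules in degree $0$. We write $\D^{\ge d}$ for the class of dg modules, or complexes, without cohomology in degrees $<d$. The \emph{defect} of a conflation is the cokernel of $\C(-,B)\to\C(-,C)$.

\begin{theorem}[{\cite[Theorem 3.1, Lemma 3.6, Corollary 3.12, Proposition 3.17]{ChenII}}]\label{chen}
The connective exact dg category $\E$ has the embedding property, and $\EE^j(X,Y)\cong\Hom_{\D^b(\E)}(X,\Sigma^jY)$ for all $j\ge1$. The totalization of a conflation is isomorphic in $\D(\E)$ to its defect. The standard t-structure on $\D(\E)$ restricts to a bounded t-structure on $\N$, whose heart consists of the defects.
\end{theorem}

Let $N^\vee$ be the totalization of the same conflation viewed in $\E^{\op}$. It is isomorphic to a left $\C$-module. For a left dg module $Q$, the complex $N\otimes_\E Q$ is the total complex of $Q(A)\to Q(B)\to Q(C)$, with $Q(C)$ unshifted. Hence, if $Q\in\D^{\ge m}$, we have
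\begin{equation}\label{tot}
N\otimes_\E Q\in\D^{\ge m-2},\qquad H^{m-2}(N\otimes_\E Q)=\ker\big(H^mQ(A)\to H^mQ(B)\big).
\end{equation}
Dually, for a right dg module $Z\in\D^{\ge m}$, we have
\begin{equation}\label{cotot}
H^{m-2}(Z\otimes_\E N^\vee)=\ker\big(H^mZ(C)\to H^mZ(B)\big).
\end{equation}

\subsection{Localisation}
Let $\LL_\A\subset\D(\A)$ be the localising subcategory generated by $\N_\A$. A module is \emph{local} if it is right orthogonal to $\LL_\A$. Since the totalizations are compact, the following holds by \cite[Theorem 2.1]{Nee}. Each module has a \emph{localisation}, i.e., a morphism to a local module with cone in $\LL_\A$. Localisation preserves coproducts. If $Y\to Y'$ is a localisation of $Y\in\A$, then
\[
\Hom_{\D^b(\A)}(X,\Sigma^jY)=H^jY'(X).
\]
For $\E$, we put $\LL=\LL_\E$ and write $\Gamma Z\to Z\to LZ\to\Sigma\Gamma Z$ for the localisation triangle. The corresponding functors on left modules are $\Gamma^{\op}$ and $L^{\op}$. We will also use the following standard fact, cf.~\cite[Section 2]{Kra}.
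\begin{itemize}
\item[($*$)] If $h$ is a coproduct-preserving homological functor from $\LL$ to abelian groups, then each element of $h(Z)$ comes from $h(K)$ for some morphism $K\to Z$ with $K\in\N$.
\end{itemize}

A right $\C$-module is \emph{effaceable} if each of its elements is killed by a deflation. Deflations are stable under compositions and homotopy pullbacks. Therefore the effaceable modules form a Serre subcategory which is closed under coproducts and contains the defects.

\begin{lemma}\label{estimates}
Let $Z\in\D^{\ge d}$ be a dg $\E$-module and $Y\in\E$.
\begin{itemize}
\item[a)] The objects of $\LL$ have effaceable cohomology. The modules $\Gamma Z$ and $LZ$ lie in $\D^{\ge d}$, and $H^d\Gamma Z\to H^dZ$ is an isomorphism onto the submodule of the elements killed by a deflation.
\item[b)] If the cohomology of $Z$ is effaceable, then $Z\in\LL$.
\item[c)] Let $\Psi$ be a coproduct-preserving triangle endofunctor of $\D(\E)$ which sends all defects into $\D^{\ge e}$. If $Z\in\LL$, then $\Psi Z\in\D^{\ge d+e}$.
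\item[d)] We have $\Gamma Y\in\D^{\ge2}$.
\item[e)] For a left dg module $Q$, we have $LY\otimes_\E Q\cong(L^{\op}Q)(Y)$. In particular, if $Q\in\D^{\ge m}$, then $LY\otimes_\E Q\in\D^{\ge m}$.
\end{itemize}
\end{lemma}

\begin{proof}
a) The modules with effaceable cohomology form a localising subcategory containing $\N$, whence the first assertion. Let $j<d$ and $X\in\E$. By $(*)$, a morphism $\Sigma^{-j}X\to\Gamma Z$ factors through some $K\in\N$, hence through $\tau_{\le j}K\in\N$. Since
\[
\Hom(\tau_{\le j}K,\Gamma Z)=\Hom(\tau_{\le j}K,Z)=0,
\]
we get $\Gamma Z\in\D^{\ge d}$. For the defect $N$ of a conflation, we have
\[
\Hom(\Sigma^{-d}N,Z)=\Hom_\C(N,H^dZ)=\ker\big(H^dZ(C)\to H^dZ(B)\big),
\]
and likewise for $\Gamma Z$. So $H^d\Gamma Z\to H^dZ$ is bijective on all these kernels. As $H^d\Gamma Z$ is effaceable, the map is injective with the stated image. Its injectivity gives $LZ\in\D^{\ge d}$.

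b) By a), the module $LZ\in\D^{\ge d}$ has effaceable cohomology. Since $\Gamma LZ=0$, part a) gives $H^dLZ=0$. By induction, $LZ=0$.

c) By $(*)$, an element of $H^j(\Psi Z)(X)$ comes from some morphism $K\to Z$ with $K\in\N$. This morphism factors through $\tau_{\ge d}K$, which is a finite extension of objects $\Sigma^{-i}N$ with $N$ a defect and $i\ge d$. So the element vanishes if $j<d+e$.

d) By Theorem~\ref{chen}, the map $H^jY\to H^jLY$ is bijective for $j\le0$. Moreover $H^1Y=0$.

e) Up to shift, $-\otimes_\E N^\vee$ is $\RHom(N,-)$ and $N\otimes_\E-$ is $\RHom(N^\vee,-)$. Hence $LY\otimes_\E\Gamma^{\op}Q=0$ and $\Gamma Y\otimes_\E L^{\op}Q=0$. Thus
\[
LY\otimes_\E Q\cong LY\otimes_\E L^{\op}Q\cong Y\otimes_\E L^{\op}Q.
\]
The last assertion follows from a) for $\E^{\op}$.
\end{proof}

\section{Embedding theorem for non-connective exact dg categories}\label{sec:embedding}

In this section, $\A$ is an exact dg category and $\E=\tau_{\le0}\A$. The inclusion $i\colon\E\to\A$ induces maps
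\[
\rho_j\colon\Hom_{\D^b(\E)}(X,\Sigma^jY)\to\Hom_{\D^b(\A)}(X,\Sigma^jY).
\]
By Theorem~\ref{chen}, $\A$ has the embedding property if and only if $\rho_j$ is bijective for all $X$, $Y$ and $j\le1$.

\subsection{The filtration}
The dg $\E$-bimodule $\overline\A=\A/\E$ has cohomology $H^j(\A)$ in degrees $j>0$ and none in degrees $j\le0$. For $Y\in\E$ and $n\ge1$, put
\[
\Phi=-\otimes_\E\overline\A,\qquad T_n(Y)=(\Sigma\Phi\Gamma)^{n-1}\Phi LY,\qquad W_n(Y)=LT_n(Y).
\]
If $M$ is a dg $\E$-bimodule with $\tau_{\le0}M=0$, the trivial extension $\A=\E\ltimes M$ is an exact dg category with connective cover $\E$ and $\overline\A=M$.

\begin{theorem}\label{filtration}
For each $Y\in\A$, there are triangles
\[
U_{n-1}\to U_n\to W_n(Y)\to\Sigma U_{n-1}\qquad(n\ge1)
\]
in $\D(\E)$ with $U_0=LY$, and isomorphisms $\colim_nH^jU_n(X)\cong\Hom_{\D^b(\A)}(X,\Sigma^jY)$ under which the canonical map from $H^jU_0(X)$ is $\rho_j$. If $\A=\E\ltimes M$, the triangles split.
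\end{theorem}

\begin{proof}
Let $i_*=-\otimes_\E\A$ and let $i^*$ be its right adjoint, the restriction functor. The unit $G\to i^*i_*G$ has cone $\Phi G$. The functor $i_*$ sends the totalization of a conflation over $\E$ to its totalization over $\A$. Hence $i_*\LL\subset\LL_\A$, and an $\A$-module is local if and only if its restriction is local.

Put $Z_1=i_*LY$ and $U_0=LY$. Given $Z_n$, put
\[
G_n=\Gamma i^*Z_n,\qquad U_n=Li^*Z_n,\qquad Z_{n+1}=\Cone(i_*G_n\to Z_n),
\]
where the last morphism is adjoint to the canonical one $G_n\to i^*Z_n$. We claim that there are triangles
\begin{equation}\label{step}
U_{n-1}\to i^*Z_n\to T_n(Y)\to\Sigma U_{n-1}.
\end{equation}
For $n=1$, this is the triangle of the unit. Suppose that we have \eqref{step} for $n$. Since $U_{n-1}$ is local, we get $G_n\cong\Gamma T_n(Y)$. The octahedral axiom for $G_n\to i^*i_*G_n\to i^*Z_n$ yields a triangle
\[
\Phi G_n\to U_n\to i^*Z_{n+1}\to\Sigma\Phi G_n.
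\]
This is \eqref{step} for $n+1$. The axiom also shows that $i^*Z_n\to i^*Z_{n+1}$ is the composition $i^*Z_n\to U_n\to i^*Z_{n+1}$. Applying $L$ to \eqref{step}, we obtain the triangles in the statement.

Let $Z_\infty$ be the homotopy colimit of the $Z_n$. The sequences $(i^*Z_n)$ and $(U_n)$ are interleaved, the $U_n$ are local, and the totalizations are compact. Hence $Z_\infty$ is local and $H^jZ_\infty(X)=\colim H^jU_n(X)$. The cone of $i_*Y\to Z_\infty$ lies in $\LL_\A$, so this morphism is a localisation. This gives the isomorphisms. The map from $H^jU_0(X)$ is induced by the unit $LY\to i^*i_*LY$, so it is $\rho_j$.

Now let $\A=\E\ltimes M$. We perform the construction with actual dg modules. We show by induction that $i^*Z_n=U_{n-1}\oplus T_n$, where $T_n$ represents $T_n(Y)$ and is annihilated by $M$ in $Z_n$. For $n=1$, choose $LY$ cofibrant; then $Z_1=LY\oplus(LY\otimes_\E M)$. For the inductive step, represent $\Gamma T_n\to T_n$ by a morphism of dg modules $G_n\to T_n$ with $G_n$ cofibrant. The adjoint morphism $G_n\oplus(G_n\otimes_\E M)\to Z_n$ vanishes on the second summand. Therefore
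\[
i^*Z_{n+1}=U_{n-1}\oplus\Cone(G_n\to T_n)\oplus\Sigma(G_n\otimes_\E M),
\]
and the last summand is annihilated by $M$. The first two summands form $U_n=U_{n-1}\oplus W_n(Y)$.
\end{proof}

\begin{corollary}\label{criterion}
If $W_n(Y)\in\D^{\ge t}$ for all $n$ and $Y$, then $\rho_j$ is bijective for $j<t$ and injective for $j=t$. If $\A=\E\ltimes M$, then $\A$ has the embedding property if and only if $W_n(Y)\in\D^{\ge2}$ for all $n$ and $Y$.
\end{corollary}

\begin{proof}
Take the long exact cohomology sequences of the triangles in Theorem~\ref{filtration}.
\end{proof}

The $W_n(Y)$ only depend on $\E$ and $\overline\A$. Hence the condition $W_n(Y)\in\D^{\ge2}$ is the weakest condition on this pair which implies the embedding property.

\subsection{Sufficient conditions}

\begin{lemma}\label{gain}
Let $m\ge1$ be such that $H^j(\A)=0$ for $0<j<m$. Then $\Phi LY\in\D^{\ge m}$, and $\Sigma\Phi\Gamma$ sends $\D^{\ge d}$ into $\D^{\ge d+m-3}$. If no non-zero element of $H^m(\A)$ is killed by an inflation, it sends $\D^{\ge d}$ into $\D^{\ge d+m-2}$.
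\end{lemma}

\begin{proof}
The first assertion is Lemma~\ref{estimates} e) for $Q=\overline\A(X,-)$. By \eqref{tot}, the functor $\Phi$ sends the defects into $\D^{\ge m-2}$, and into $\D^{\ge m-1}$ under the additional assumption. We conclude by Lemma~\ref{estimates} a) and c).
\end{proof}

Taking $m=1$, we see that each $T_n(Y)$ is bounded below.

\begin{theorem}\label{sufficient}
In the cases {\rm(a)} and {\rm(b)} of Theorem B, the exact dg category $\A$ has the embedding property. In case {\rm(b)}, the functor $\D^b(\E)\to\D^b(\A)$ is an equivalence. If $m\ge3$ and $H^j(\A)=0$ for $0<j<m$, then
\[
\EE^j(X,Y)\cong\Hom_{\D^b(\A)}(X,\Sigma^jY)\qquad(1\le j<m).
\]
\end{theorem}

\begin{proof}
In case (a), we may assume by duality that no non-zero element of $H^2(\A)$ is killed by an inflation. Lemma~\ref{gain} with $m=2$ gives $T_n(Y)\in\D^{\ge2}$. Hence $W_n(Y)\in\D^{\ge2}$ by Lemma~\ref{estimates} a), and Corollary~\ref{criterion} applies. For $m\ge3$, the same argument gives $W_n(Y)\in\D^{\ge m}$. Together with Theorem~\ref{chen}, this proves the last assertion.

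In case (b), we may assume by duality that each $\overline\A(-,Y)$ has effaceable cohomology. It then lies in $\LL$ by Lemma~\ref{estimates} b). So $\Phi$ takes its values in $\LL$, all $W_n(Y)$ vanish, and all $\rho_j$ are bijective. Since the objects of $\E$ generate both triangulated categories, the functor is an equivalence.
\end{proof}

\subsection{The converse}

\begin{theorem}\label{necessary}
Let $k$ be a field and $\E$ a connective exact dg category which does not satisfy condition {\rm(c)} of Theorem B. There is a $\C$-bimodule $M^3$ with the following property. If $M^1$ and $M^2$ are $\C$-bimodules such that
\[
\A=\E\ltimes(\Sigma^{-1}M^1\oplus\Sigma^{-2}M^2\oplus\Sigma^{-3}M^3)
\]
has the embedding property, then $\A$ satisfies condition {\rm(a)}.
\end{theorem}

Together with Theorem~\ref{sufficient}, this proves Theorem B.

\begin{proof}
Since (c) fails, there are objects $X_0$ and $Y_0$ such that $\mathrm{id}_{X_0}$ is not killed by a deflation and $\mathrm{id}_{Y_0}$ is not killed by an inflation. Put
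\[
P=\C(-,X_0)\oplus\bigoplus N,\qquad Q=\C(Y_0,-)\oplus\bigoplus N^\vee,\qquad M^3(X,Y)=P(X)\otimes_kQ(Y),
\]
where the sums range over all conflations and the summands are viewed as $\C$-modules. By Lemma~\ref{estimates} a), its dual, and e), we have
\begin{equation}\label{nonzero}
H^0(LP)\ne0,\qquad H^0(LY_0\otimes_\E Q)\ne0.
\end{equation}
Write $\Phi=\Phi'\oplus\Phi''$, where $\Phi'$ is given by $\Sigma^{-1}M^1\oplus\Sigma^{-2}M^2$ and $\Phi''Z=\Sigma^{-3}(Z\otimes_\E Q)\otimes_kP$. As $k$ is a field,
\begin{equation}\label{summand}
\Sigma^{-e-3}P\text{ is a direct summand of }\Phi''Z\text{ whenever }H^e(Z\otimes_\E Q)\ne0.
\end{equation}

Call a dg module \emph{reachable} if it is a direct summand of some $T_n(Y)$. The modules $\Phi'LY$ and $\Phi''LY$ are reachable. If $Z$ is reachable, so are $\Sigma\Phi'\Gamma Z$ and $\Sigma\Phi''\Gamma Z$. By Corollary~\ref{criterion},
\begin{equation}\label{reachL}
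LZ\in\D^{\ge2}\quad\text{for each reachable }Z.
\end{equation}
By \eqref{nonzero} and \eqref{summand}, the module $\Sigma^{-3}P$ is reachable. By \eqref{nonzero} and \eqref{reachL}, no $\Sigma^{-e}P$ with $e<2$ is. Let $d\in\{2,3\}$ be minimal such that $\Sigma^{-d}P$ is reachable. We claim that
\begin{equation}\label{reachG}
\Gamma Z\in\D^{\ge d}\quad\text{for each reachable }Z.
\end{equation}
Indeed, $\Gamma Z$ is bounded below. Suppose that $H^e\Gamma Z$ is its lowest non-zero cohomology. This module is effaceable, so $H^{e-2}(\Gamma Z\otimes_\E Q)\ne0$ by \eqref{cotot}. By \eqref{summand}, $\Sigma^{-e}P$ is a summand of the reachable module $\Sigma\Phi''\Gamma Z$. Hence $e\ge d$.

Each defect $N$ is a summand of $P$ and satisfies $\Gamma N=N$. So $\Sigma^{1-d}\Phi'N$ is reachable. We apply \eqref{reachL} and \eqref{reachG} to this module and to $\Phi'LY$. Using the localisation triangles and $2\le d\le3$, we obtain
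\[
\Gamma\Phi'N\in\D^{\ge1},\qquad \Phi'N\in\D^{\ge3-d},\qquad
\Gamma\Phi'LY\in\D^{\ge d},\qquad \Phi'LY\in\D^{\ge2}.
\]
By Lemma~\ref{estimates} c) and d), the first two relations give $\Gamma\Phi'\Gamma Y\in\D^{\ge3}$ and $\Phi'\Gamma Y\in\D^{\ge2}$. The triangle $\Gamma Y\to Y\to LY$ now shows that
\[
\Phi'Y\in\D^{\ge2},\qquad\Gamma\Phi'Y\in\D^{\ge d}.
\]
The first relation means that $M^1=0$. If $d=3$, the second one and Lemma~\ref{estimates} a) show that no non-zero element of $M^2$ is killed by a deflation. If $d=2$, then $H^0\Phi'N=0$ for all defects $N$. By \eqref{tot}, no non-zero element of $M^2$ is then killed by an inflation.
\end{proof}

\begin{remark}\rm
Theorem~\ref{necessary} concerns the class of all $\A$ with given $\E$, $H^1$ and $H^2$. An individual $\A$ may have the embedding property for other reasons. For instance, each extension-closed full dg subcategory of a pretriangulated dg category has it, since its totalizations vanish.
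\end{remark}

\subsection{Examples}
Let $k$ be a field. In both examples, $\A$ is a full dg subcategory of the canonical enhancement of $\D^b(\md\Lambda)$ for a hereditary algebra $\Lambda$. So $\tr(\A)$ is a full triangulated subcategory of $\D^b(\md\Lambda)$. Moreover, $\tau_{\le0}\A$ is quasi-equivalent to an abelian category, and we endow $\A$ with the corresponding exact structure.

\begin{example}\label{kronecker}\rm
Let $\Lambda$ be the path algebra of the quiver with two vertices $s$, $t$ and five arrows $x_1,\dots,x_5\colon s\to t$. For $1\le a<b\le6$, let $[a,b]$ be the following representation. It has basis $v_a,\dots,v_b$, with the even vectors at $s$ and the odd ones at $t$. For $a\le l<b$, the arrow $x_l$ sends the even one of $v_l$, $v_{l+1}$ to the odd one. All other actions on basis vectors are zero. Put
\[
A=[1,3],\qquad B=[2,5],\qquad C=[4,6].
\]
A morphism between two of these representations sends $v_l$ to a multiple of $v_l$, or to zero if $v_l$ is absent from the target. For odd $l$, this follows by looking at the images of the arrows, and for even $l$, at their kernels. It follows that the three endomorphism rings are $k$, and that the only other non-zero morphisms are the multiples of the maps $f\colon A\to B$ and $g\colon B\to C$ which fix the common basis vectors.

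Let $\A$ be the full dg subcategory on the finite direct sums of $A$, $B$ and $C$. Its cohomology lies in degrees $0$ and $1$. We have $H^0(\A)\simeq\md kA_2$, with $A\to B\to C$ as the almost split sequence. In $\md\Lambda$, we have an exact sequence
\[
0\to S_t\to A\xrightarrow{f}B\xrightarrow{g}C\to S_s\to0,
\]
where $S_s$ and $S_t$ are the two simple modules. Since $\Hom(\Sigma A,C)=0$, the totalization $N$ is isomorphic to the complex $A\to B\to C$. As $\Lambda$ is hereditary, $N\cong\Sigma^2S_t\oplus S_s$. This object generates $\D^b(\md\Lambda)$ as a thick subcategory. So each object of $\tr(\A)$ is a retract of an object of $\N_\A$, and $\D^b(\A)=0$. In particular, every exact morphism from $\A$ to a pretriangulated dg category is zero.
\end{example}

\begin{example}\label{polygon}\rm
Let $\Lambda$ be the path algebra of the linearly oriented quiver $A_9$. Let $P$ be the uniserial module with composition factors $S_1,\dots,S_9$ from top to socle. Put
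\[
Y_l=\Sigma^{t_l}S_l,\qquad(t_1,\dots,t_9)=(-2,-1,0,-1,0,1,0,1,2).
\]
The objects $P,Y_1,\dots,Y_9$ are the sides of a polygon in the Fukaya category of a disc, cf.~\cite{HKK}. Let $\A$ be the full dg subcategory on their finite direct sums. The only non-zero groups $\Ext^*_\Lambda$ between distinct modules among $P,S_1,\dots,S_9$ are $\Hom(P,S_1)$, $\Ext^1(S_l,S_{l+1})$ and $\Hom(S_9,P)$. So the cohomology of $\A$ on these ten objects has a basis formed by the identities and by morphisms
\[
P\xrightarrow{2}Y_1\xrightarrow{0}Y_2\xrightarrow{0}Y_3\xrightarrow{2}Y_4\xrightarrow{0}Y_5\xrightarrow{0}Y_6\xrightarrow{2}Y_7\xrightarrow{0}Y_8\xrightarrow{0}Y_9\xrightarrow{2}P
\]
of the indicated degrees. Thus $H^0(\A)\simeq(\md kA_2)^3\times\md k$, and the sequences $Y_l\to Y_{l+1}\to Y_{l+2}$ for $l=1,4,7$ are conflations.

The cone of $Y_l\to Y_{l+1}$ is a shift of the uniserial module with factors $S_l$, $S_{l+1}$. The induced morphism from it to $Y_{l+2}$ is non-zero, since it extends $Y_{l+1}\to Y_{l+2}$. Hence the totalization is a shift of the uniserial module with factors $S_l$, $S_{l+1}$, $S_{l+2}$. As $P$ is an iterated extension of these three modules, it lies in $\N_\A$ and becomes zero in $\D^b(\A)$.
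\end{example}

\section{An extriangulated category without an embedding}\label{sec:nonembeddable}

Let $k$ be a field. We refer to \cite[Definition 2.12]{NP} for the axioms (ET1)--(ET4$^{\op}$). An \emph{extriangulated functor} is an additive functor together with a natural transformation between the extension bifunctors which is compatible with the realisations.

\begin{theorem}\label{nonembeddable}
There is a small $k$-linear extriangulated category which admits no fully faithful extriangulated functor to a triangulated category.
\end{theorem}

We give the proof after Lemma~\ref{system}.

\subsection{Adjoining one object}
Let $\R$ be a small $k$-linear abelian category. Let $H$ be a contravariant $k$-linear functor from $\R$ to vector spaces such that
\begin{equation}\label{rightexact}
H(C)\to H(B)\to H(A)\to0
\end{equation}
is exact for each short exact sequence $0\to A\to B\to C\to0$. We define a category $\R[H]$ whose objects are those of $\R\times\md k$. A morphism $(A,U)\to(A',U')$ is a triple $(a,x,u)$ with $a\colon A\to A'$, $u\colon U\to U'$ and $x\in H(A)\otimes_kU'$. The composition is
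\[
(a',x',u')(a,x,u)=(a'a,\;x'a+u'x,\;u'u).
\]
Put $\EE((C,W),(A,U))=\Ext^1_\R(C,A)$. A three-term complex \emph{realises} $\delta$ if its image in $\R\times\md k$ is a short exact sequence of class $\delta$.

\begin{lemma}\label{adjoin}
With these data, $\R[H]$ is an extriangulated category.
\end{lemma}

\begin{proof}
Call the morphisms $(a,0,u)$ \emph{diagonal} and the automorphisms $(1,x,1)$ \emph{unipotent}. The latter act trivially on $\EE$ and preserve realisations. Consider a conflation with inflation $(f,x,u)$ and deflation $(g,y,w)$.

By \eqref{rightexact}, the element $x$ extends along $f$. So a unipotent automorphism of the middle term makes the inflation diagonal. Then $yf=0$, so $y$ factors through $g$, and a unipotent automorphism of the last term makes the deflation diagonal. Alternatively, since $w$ is surjective with kernel $u$, we may first make the deflation diagonal using the middle term, and then the inflation using the first term.

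It follows that each pair of conflations as in (ET4) or (ET4$^{\op}$) is isomorphic, via unipotent automorphisms, to a diagonal pair. These two axioms therefore follow from the same axioms in $\R\times\md k$.

For the remaining axioms, we may consider two diagonal conflations, with maps $(f,u)$, $(g,w)$ and $(f',u')$, $(g',w')$. We are given two components of a morphism between them and have to find the third. Its diagonal part exists in $\R\times\md k$. The off-diagonal parts $x_1$, $x_2$, $x_3$ have to satisfy
\[
x_2f=u'x_1,\qquad x_3g=w'x_2.
\]
Given $x_1$ and $x_3$, take $x_2=u'\tilde x_1+sx_3g$, where $\tilde x_1f=x_1$ and $s$ is a section of $w'$. Given $x_1$ and $x_2$, or $x_2$ and $x_3$, satisfying the relevant equation, we have $w'x_2f=0$. So the missing element exists, by \eqref{rightexact} or because $u'$ is the kernel of $w'$.

This proves (ET3), (ET3$^{\op}$) and the existence of realisations of morphisms of extensions. A morphism with invertible diagonal part is invertible, so any two realisations of $\delta$ are equivalent. Additivity is clear.
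\end{proof}

\subsection{The example}
For a countable ordinal $\alpha$, let $I_\alpha$ be the set of injections $\alpha\to\mathbb N$ whose image has infinite complement. Let $G(\alpha)$ be the vector space with basis $I_\alpha$. For $\alpha\le\beta$, restriction gives a surjection $G(\beta)\to G(\alpha)$. The following is classical, cf.~\cite{HS,Wat}.

\begin{lemma}\label{system}
We have $\lim_{\alpha<\omega_1}G(\alpha)=0$.
\end{lemma}

\begin{proof}
Let $(g_\alpha)$ be a non-zero element of the limit. The cardinality of the support of $g_\alpha$ is a non-decreasing function $\omega_1\to\mathbb N$, so it is eventually constant and positive. From then on, restriction is bijective on the supports. We obtain a compatible family of injections, hence an injection $\omega_1\to\mathbb N$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonembeddable}]
We consider inverse systems of vector spaces indexed by the countable ordinals. Let $P_\alpha$ be the projective system with value $k$ at the ordinals $\le\alpha$ and value $0$ elsewhere. We have $P_\alpha\subset P_\beta$ for $\alpha\le\beta$. Let $\R$ be a skeleton of the category of finitely presented systems. Any finite diagram in $\R$ comes from a linearly oriented quiver of type $A$. Hence $\R$ is abelian, and its objects are finite direct sums of systems $P_\beta$ and $P_\beta/P_\alpha$. We have
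\[
\Ext^1(P_\beta/P_\alpha,G)=\operatorname{cok}(G(\beta)\to G(\alpha))=0,
\]
so the functor $\Hom(-,G)$ is exact on $\R$.

For $A\in\R$, define $tA$ by $(tA)(\alpha)=\ker(A(\alpha)\to A(0))$. We have $tP_\beta=0$ and $t(P_\beta/P_\alpha)=P_\beta/P_\alpha$, and $t$ is a left exact endofunctor of $\R$. Therefore $H=\Hom(t(-),G)$ satisfies \eqref{rightexact}, and $\R[H]$ is extriangulated by Lemma~\ref{adjoin}.

We view $\R$ as a subcategory of $\R[H]$ and put $Z=(0,k)$ and $C_\alpha=P_\alpha/P_0$. Then
\[
\Hom(P_\alpha,Z)=0,\qquad\Hom(C_\alpha,Z)=\ker(G(\alpha)\to G(0)).
\]
The inclusions $C_\alpha\to C_\beta$ induce the transition maps of $G$. They pull the class $\delta_\beta$ of $P_0\to P_\beta\to C_\beta$ back to $\delta_\alpha$.

Suppose that $\R[H]$ is a full subcategory of a triangulated category via an extriangulated functor. The $\delta_\alpha$ then give compatible morphisms $C_\alpha\to\Sigma P_0$. Since $G(0)=k$ and $G(1)$ is infinite-dimensional, there is a non-zero $x\colon C_1\to Z$. It vanishes on $P_1$, so $x=w\delta_1$ for some $w\colon\Sigma P_0\to Z$. By fullness, the morphisms $w\delta_\alpha\colon C_\alpha\to Z$ belong to $\R[H]$. They form a non-zero element of $\lim G(\alpha)$, contradicting Lemma~\ref{system}.
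\end{proof}

\section{Non-algebraic $0$-Auslander extriangulated categories}\label{sec:auslander}

An extriangulated category is \emph{$0$-Auslander} if each object is the cone of an inflation between projectives, and each projective admits an inflation into a projective-injective with injective cone. Let $K$ be a field and $K[\epsilon]$ its algebra of dual numbers. Let $R$ be a ring with a central element $\pi\ne0$ such that $\pi^2=0$ and $R/\pi R=K$.

\begin{theorem}\label{auslander}
There is a $0$-Auslander extriangulated category $\HH_R$ with three indecomposable objects such that
\begin{itemize}
\item[1)] all morphisms from injectives to projectives vanish;
\item[2)] the projectives form a category equivalent to $\proj K[\epsilon]$;
\item[3)] one of the indecomposable objects has endomorphism ring $R$.
\end{itemize}
If $R\not\cong K[\epsilon]$, then $\HH_R$ is not equivalent, as an extriangulated category, to $\HH^{[-1,0]}(\mathcal B)$ for any additive category $\mathcal B$.
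\end{theorem}

For $R=\mathbb Z/p^2$ with $p$ prime, we obtain Theorem D 2). There are also $k$-linear counterexamples over any field $k$. Take $K=k(x,y)$ and $R=K\oplus K\pi$ with the non-commutative product determined by $a*b=ab+\pi\,\partial_x(a)\partial_y(b)$ for $a,b\in K$. The use of Hochschild classes of function fields to produce exotic categories goes back to Rizzardo--Van den Bergh \cite{RVdB}.

We will prove the theorem after Lemma~\ref{twist}.

\subsection{Lifting octahedra}
The diagrams in (ET4) and (ET4$^{\op}$) both have the shape
\[
\begin{tikzcd}[row sep=small]
A\ar[r,"f"]&B\ar[r,"f'"]\ar[d,"g"']&D\ar[d,"d"]&\\
&C\ar[r,"h'"']&E\ar[r,"e"']&F
\end{tikzcd}
\qquad f'f=0,\quad h'g=df',\quad ed=0.
\]
We call such a diagram an \emph{octahedron}. A diagram of finitely generated free $R$-modules is \emph{elementary} if each module is $R$ or $0$ and each map is the identity or zero. It is \emph{standard} if it is isomorphic to a direct sum of elementary diagrams. The restriction of a standard diagram to a subset of the vertices, with the composite maps, is again standard. Reduction means reduction modulo $\pi$.

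\begin{lemma}\label{lifting}\leavevmode
\begin{itemize}
\item[a)] Each three-term complex and each octahedron of finite-dimensional $K$-vector spaces is the reduction of a standard diagram.
\item[b)] Let $\tilde Y$ and $\tilde Y'$ be standard diagrams of the same shape. Each morphism between their reductions lifts. One may prescribe the lifts at some of the vertices, provided that these are components of some morphism $\tilde Y\to\tilde Y'$.
\end{itemize}
\end{lemma}

\begin{proof}
a) This is clear for complexes. It is classical that the commutative square on $B,C,D,E$ has eleven indecomposable representations, all elementary. Decompose the square of a given octahedron as $Y_1\oplus Y_2\oplus Y_3$. Here $Y_1$ collects the summands with support $\{B\}$ or $\{B,C\}$, and $Y_2$ those with support $\{E\}$ or $\{C,E\}$. The map $f'$ is injective on $Y_2\oplus Y_3$, so $f$ takes its values in $Y_1$. The map $d$ is surjective on $Y_1\oplus Y_3$, so $e$ vanishes there. Thus the octahedron is the direct sum of $Y_3$, a representation of $A\to B\to C$ and a representation of $C\to E\to F$. All three are sums of elementary diagrams.

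b) We may assume that both diagrams are elementary. A morphism is then a family of scalars $x_v$ subject to equations of the form $x_v=x_w$ or $x_v=0$. So it consists of one arbitrary scalar for each of certain disjoint sets of vertices, and these sets are the same over $R$ and over $K$. Both assertions follow.
\end{proof}

\subsection{The twisted category}
Put $\HH=\HH^{[-1,0]}(\proj K[\epsilon])$. Its indecomposable objects are $P=K[\epsilon]$, $\Sigma P$ and $X=(P\xrightarrow{\epsilon}P)$. The projectives are the sums of copies of $P$, and the injectives those of $\Sigma P$.

We have $\operatorname{End}(X)=K\oplus K\eta$ with $\eta^2=0$. Here $\eta$ is the chain map $(0,\epsilon)$, which is homotopic to $(-\epsilon,0)$. Thus $\eta$ factors through $P$ and also through $\Sigma P$, so it acts by zero on $\EE$ in both variables. It induces zero on the cohomology of $X$ and of $\Hom_{K[\epsilon]}(X,P)$. Hence it is annihilated on both sides by the radical of $\HH$.

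Let $VY=\HH(X,Y)/\mathrm{rad}(X,Y)$ be the multiplicity space of $X$ in $Y$. For a linear map $u\colon VY\to VY'$, let $\iota u\colon Y\to Y'$ be the matrix $\eta u$ on the summands $X$, extended by zero. By the above, $\iota$ is well defined and injective, $V\iota u=0$, the morphism $\iota u$ acts by zero on $\EE$, and
\[
a\circ\iota u\circ b=\iota(Va\circ u\circ Vb).
\]

Let $\widehat\HH$ be the category of pairs $(Y,\tilde Y)$, where $Y\in\HH$ and $\tilde Y$ is a free $R$-module with an identification $\tilde Y/\pi\tilde Y=VY$. Its morphisms are the pairs $(a,\tilde a)$ where $\tilde a$ lifts $Va$. Such a pair is invertible if and only if $a$ is. Two lifts of the same linear map differ by $\pi u$ for a unique linear map $u$. The pairs $(\iota u,\pi u)$ form an ideal $\Delta$ of square zero, and we put
\[
\HH_R=\widehat\HH/\Delta.
\]
The functors $V$ and $\EE$ descend to $\HH_R$. For a morphism $\alpha$ of $\HH_R$, each lift $\tilde a$ of $V\alpha$ occurs in exactly one representative $(a,\tilde a)$ of $\alpha$. In particular, $(a,0)\in\Delta$ implies $a=0$.

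A three-term sequence in $\widehat\HH$ is a \emph{standard realisation} of $\delta$ if its first components realise $\delta$ in $\HH$ and its second components form a standard complex. A sequence in $\HH_R$ \emph{realises} $\delta$ if it is represented by a standard realisation.

\begin{lemma}\label{twist}
With these data, $\HH_R$ is an extriangulated category.
\end{lemma}

\begin{proof}
By Lemma~\ref{lifting} a), standard realisations with prescribed end terms exist. They are stable under direct sums and under isomorphisms of the middle term, and split sequences are standard realisations of $0$. Since $\Delta^2=0$, isomorphisms of $\HH_R$ lift to isomorphisms of $\widehat\HH$.

\emph{Step 1: morphisms of conflations.} Consider two standard realisations. Suppose that we are given two components, in $\HH_R$, of a morphism between them. We assume that they satisfy the hypothesis of (ET3) or (ET3$^{\op}$), or form a morphism of extensions. We have to find the third component.

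Lift the images of the given components under $V$. If they are adjacent, choose lifts commuting with the differentials, using Lemma~\ref{lifting} b). The first components of the corresponding representatives satisfy the same hypothesis in $\HH$, so they can be completed in $\HH$. Applying $V$, we see that the images of the given components extend to a morphism of complexes of vector spaces.

Lift this morphism of complexes, and represent the two given components anew by means of this lift. Complete the new first components by a morphism $c$ of $\HH$. By the second assertion of Lemma~\ref{lifting} b), the map $Vc$ has a lift $\tilde c$ which forms a morphism of complexes with the two chosen lifts. Then $(c,\tilde c)$ is the required third component.

If the two end components are identities in $\HH_R$, then $c$ is invertible by \cite[Corollary 3.6]{NP}. So any two realisations of $\delta$ are equivalent. This proves (ET2), (ET3) and (ET3$^{\op}$).

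\emph{Step 2: change of lifts.} Suppose that a sequence in $\HH_R$ realises $\delta$. We claim that its representative with respect to \emph{any} standard lift of its image under $V$ is a standard realisation of $\delta$. By Lemma~\ref{lifting} b), two standard lifts are isomorphic via maps of the form $1+\pi u_l$, $l=1,2,3$. The automorphisms $(1+\iota u_l,1+\pi u_l)$ are identities in $\HH_R$ and act trivially on $\EE$. Conjugating a standard realisation by them gives the representative in question. It is a standard realisation of $\delta$ by \cite[Proposition 3.7]{NP}.

\emph{Step 3: octahedra.} Suppose that we are given two conflations as in (ET4) or (ET4$^{\op}$). They occupy five vertices of an octahedron. By the same axiom in $\HH$, their image under $V$ extends to an octahedron of vector spaces. So this image has a standard lift $\tilde Y$, which we may take on the five given $R$-modules.

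Represent the given morphisms by means of $\tilde Y$. By Step 2, their first components form two conflations of $\HH$ realising the given extensions. Complete these to an octahedron of $\HH$ as in the axiom, and let $\tilde Z$ be a standard lift of its image under $V$. By Lemma~\ref{lifting} b), the restriction of $\tilde Z$ to the five given vertices is isomorphic to $\tilde Y$ by an isomorphism lifting the identity. So we may assume that it equals $\tilde Y$.

We obtain an octahedron in $\widehat\HH$ which extends the given data and whose four sequences are standard realisations. The required relations between the extensions hold because they hold in $\HH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{auslander}]
The categories $\HH_R$ and $\HH$ have the same isomorphism classes of objects and the same extension groups, and their conflations have the same terms. So $\HH_R$ is $0$-Auslander, with the same projectives and injectives as $\HH$. The functor $V$ vanishes on these objects, so the morphisms between them are unchanged. This gives 1) and 2). The map $r\mapsto(r\bmod\pi,\,r)$ is a ring isomorphism from $R$ onto the endomorphism ring of $(X,R)$ in $\HH_R$, which gives 3).

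Suppose that $\HH_R\simeq\HH^{[-1,0]}(\mathcal B)$. The objects of $\mathcal B$ are projective, so by 2), $\mathcal B$ is equivalent to a full subcategory of $\proj K[\epsilon]$. Hence $\HH_R$ is equivalent to a full subcategory of $\HH$. The only local endomorphism ring occurring in $\HH$ is $K[\epsilon]$. By 3), we get $R\cong K[\epsilon]$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCL} C.~Braun, J.~Chuang, A.~Lazarev, \emph{Derived localisation of algebras and modules}, arXiv:1505.01146.
\bibitem{ChenI} X.~Chen, \emph{Exact dg categories I: Foundations}, arXiv:2402.10694.
\bibitem{ChenII} X.~Chen, \emph{Exact dg categories II: The embedding theorem}, arXiv:2406.11226.
\bibitem{ChenIII} X.~Chen, \emph{Enhanced left triangulated categories}, arXiv:2603.24300.
\bibitem{Dri} V.~Drinfeld, \emph{DG quotients of DG categories}, J. Algebra 272 (2004).
\bibitem{Efi} A.~I.~Efimov, \emph{Theorem of the heart for Weibel's homotopy $K$-theory}, arXiv:2603.08653.
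\bibitem{FGPPP} X.~Fang, M.~Gorsky, Y.~Palu, P.-G.~Plamondon, M.~Pressland, \emph{Extriangulated ideal quotients, with applications to cluster theory and gentle algebras}, arXiv:2308.05524.
\bibitem{HKK} F.~Haiden, L.~Katzarkov, M.~Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. IH\'ES 126 (2017).
\bibitem{HS} G.~Higman, A.~H.~Stone, \emph{On inverse systems with trivial limits}, J. London Math. Soc. 29 (1954).
\bibitem{Kle} J.~Klemenc, \emph{The stable hull of an exact $\infty$-category}, arXiv:2010.04957.
\bibitem{Kra} H.~Krause, \emph{Smashing subcategories and the telescope conjecture -- an algebraic approach}, Invent. Math. 139 (2000).
\bibitem{MO} N.~Mochizuki, Y.~Ogawa, \emph{An enhanced extriangulated subquotient}, arXiv:2505.15534.
\bibitem{MSS} F.~Muro, S.~Schwede, N.~Strickland, \emph{Triangulated categories without models}, Invent. Math. 170 (2007).
\bibitem{NP} H.~Nakaoka, Y.~Palu, \emph{Extriangulated categories, Hovey twin cotorsion pairs and model structures}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 60 (2019).
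\bibitem{Nee} A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992).
\bibitem{NW} M.~Nielsen, C.~Winges, \emph{The presentable stable envelope of an exact category}, arXiv:2506.02598.
\bibitem{Plo} M.~Plogmann, \emph{Complicial simple-minded collections}, arXiv:2603.03122.
\bibitem{RVdB} A.~Rizzardo, M.~Van den Bergh, \emph{A $k$-linear triangulated category without an enhancement}, Ann. of Math. 191 (2020).
\bibitem{SW} V.~Saunier, C.~Winges, \emph{On exact categories and their stable envelopes}, arXiv:2502.03408.
\bibitem{Sil} L.~Silberberg, \emph{Extriangulated ideal quotients and $d$-Auslander categories}, arXiv:2607.07211.
\bibitem{Wat} W.~C.~Waterhouse, \emph{An empty inverse limit}, Proc. Amer. Math. Soc. 36 (1972).
\bibitem{ZZZ} Z.~Zhang, Y.~Zhou, B.~Zhu, \emph{From $(n+1)$-term subcategories to $(n+1)$-term complexes}, arXiv:2607.06960.
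\end{thebibliography}
\end{document}
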